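\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\olg}{\overline{g}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\TT}{{\mathbb T}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\title{Gluing Poincar\'e-Einstein metrics without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mazzeo and Pacard on boundary connected sums of Poincar\'e-Einstein metrics. The gluing takes place in the ordinary Sobolev space $W^{2,p}$, where right inverses for the two summands can be cut off and added. No nondegeneracy is assumed: we show that the weak nondegeneracy hypothesis in the published form of their theorem is automatic.
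\end{abstract}

\section{Introduction}

Let $M$ be a compact connected manifold of dimension $n+1$ with nonempty boundary, and let $x$ be a smooth defining function for $\del M$. We call a smooth metric $g$ on the interior of $M$ asymptotically hyperbolic (AH) when $\olg=x^2g$ extends to a $C^{2,\al}$ metric on $M$, $0<\al<1$, with $|dx|_{\olg}=1$ along $\del M$. It is Poincar\'e-Einstein (PE) when in addition $\Ric^g=-ng$. The conformal class which $\olg$ induces on $\del M$ is the conformal infinity of $g$. A PE metric is nondegenerate if the gauged linearized Einstein operator $L_g$, recalled in \S 2, has no $L^2$ nullspace.

The study of these metrics goes back to Fefferman and Graham \cite{FG}, and their perturbation theory to Graham and Lee \cite{GL}, Biquard \cite{B1} and Lee \cite{L}. Mazzeo and Pacard \cite{MP1} found a way to combine two of them. Remove a small half-ball about a point $q_j\in\del M_j$, $j=1,2$, and join the two resulting hemispheres to form $M_1\#_bM_2$. Our purpose is to give a simpler proof of their theorem.

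\begin{theorem}\label{th:main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be PE manifolds of the same dimension. There is a family of PE metrics $g_\e$ on $M_1\#_bM_2$ such that, for any half-balls $B_{j,+}$ centered at $q_j$ and all small $\e>0$,
\begin{itemize}
\item on $M_j-B_{j,+}$, the $C^{2,\al}$ norm of $g_\e-g_j$, measured with $g_j$, is at most $C\e$;
\item on $\del M_j-B_{j,+}$, the metrics induced by $x^2g_\e$ and $x^2g_j$ differ by at most $C\e$ in $C^{2,\al}$, and they are equal if $g_j$ is nondegenerate.
\end{itemize}
Here $\e$ is the radius of the hemispheres along which the summands are joined.
\end{theorem}

A degenerate summand is understood to have smooth conformal infinity. This convention is implicit in \cite{MP1}, where the elements of the nullspace are expanded at $\del M$ with $C^\infty$ coefficients. When $n\le2$ the metrics are hyperbolic, the hemispheres can be taken totally geodesic, and the theorem is the classical combination of Klein and Maskit. We therefore take $n\geq3$.

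The theorem is stated in \cite{MP1} with no nondegeneracy hypothesis, relying on a surjectivity result from a preprint of Anderson. The published form of that result \cite{A} assumes $\pi_1(M,\del M)=0$, and the published gluing theorem \cite{MP2} assumes that the summands are \emph{weakly nondegenerate}: no nonzero element of the nullspace is $o(x^n)$. This condition was recently verified for certain four-manifolds with connected boundary \cite{MWYZ}, \cite{Li}. We prove it in general in \S 6; as far as we know, this is new.

The main work in \cite{MP1} and \cite{MP2} is a uniform estimate for the linearized operator on H\"older spaces weighted by a power of $x$. The defining functions of the two summands are not comparable on the neck, and a second weight is introduced there. The estimate is then proved by contradiction, through six blow-up cases, and for degenerate summands one must also follow the small eigenvalues of the glued operator. The same method is used in \cite{Li}.

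All of this can be avoided. The error of the approximate solution is $O(x)$, so it lies in the \emph{unweighted} space $L^p$ once $p>n$, and $L_g$ is Fredholm on this space. The $L^p$ norm involves only the metric, so the two summands measure the neck in essentially the same way. Their right inverses can therefore be patched with logarithmic cutoffs, a device we borrow from gauge theory \cite[Chapter 7]{DK}. Since only a right inverse is needed, small eigenvalues play no role. From \cite{MP1} we keep the identification by an inversion, the Bianchi gauge of \cite{B1}, and Anderson's idea of varying the conformal infinity to remove the cokernel.

\S 2 collects facts about a single AH metric. The gluing occupies \S\S 3--5; for nondegenerate summands the one substantial result it quotes is Lee's Fredholm theorem. In \S 6 we prove the surjectivity statement for degenerate metrics which \cite{MP1} imports and \cite{MP2} assumes, using boundary regularity \cite{CDLS} and unique continuation \cite{B2}. \S 7 records a question about boundary regularity.

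\section{Preliminaries}

\subsection{The Einstein equation and its gauge}

Write $E(g)=\Ric^g+ng$, let $E'_g$ be its linearization, and let $\Delta=-\nabla^*\nabla$. The conformal transformation law for the Ricci tensor reads
\begin{equation}\label{eq:conf}
x^2E(g)=n\big(1-|dx|^2_{\olg}\big)\olg+x\big((n-1)\nabla^{\olg}dx+(\Delta^{\olg}x)\olg\big)+x^2\Ric^{\olg}.
\end{equation}
Hence $|E(g)|_g\le Cx$ for every AH metric.

We call a smooth symmetric $2$-tensor $u$ on the interior \emph{admissible} if $\overline u=x^2u$ is $C^{2,\al}$ on $M$ and $\overline u(\nabla^{\olg}x,\cdot)=0$ along $\del M$. For small admissible $u$ we have $|dx|_{\olg+\overline u}=1$ on $\del M$, so $g+u$ is AH. By (\ref{eq:conf}), $u\mapsto x^{-1}E(g+u)$ is then a smooth map into the space of bounded tensors.

Let $B^g=\delta^g+\frac12d\,\tr^g$ be the Bianchi operator. It satisfies
\begin{equation}\label{eq:bianchi}
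B^gE(g)=0,\qquad 2B^g(\delta^g)^*=\nabla^*\nabla-\Ric^g .
\end{equation}
The gauged Einstein operator and its linearization are
\[
N_g(v)=E(g+v)+(\delta^{g+v})^*B^gv,\qquad
L_g=2\,DN_g|_0=2E'_g+2(\delta^g)^*B^g .
\]
Thus $L_g$ is the Lichnerowicz Laplacian plus $2n$, and it equals $\nabla^*\nabla-2\mathring R$ when $E(g)=0$.

Express the connections of $g+u$ and $g+u+v$ in terms of $\nabla=\nabla^g$. In a $g$-orthonormal frame, $N_{g+u}(v)-E(g)$ becomes a universal smooth function of $\nabla^iu$ and $\nabla^iv$, $i\le2$, which is affine in $\nabla^2v$. Consequently, for $|u|$ and $|v|$ small,
\begin{equation}\label{eq:struct}
N_{g+u}(v)=E(g+u)+\sum_{i=0}^2A_i(u,\nabla u,\nabla^2u,v,\nabla v)\,\nabla^iv ,
\end{equation}
where the $A_i$ are smooth functions which do not depend on $(M,g)$.

\subsection{Function spaces and mapping properties}

The spaces $L^p$ and $W^{2,p}$ are the usual ones for the complete metric $g$. The space $\Lambda^{k,\al}$, with norm $\|\cdot\|_{k,\al}$, is the usual H\"older space for $g$; its norm is the supremum of the $C^{k,\al}$ norms on balls of a fixed $g$-radius. We fix
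\[
p=\frac{n+1}{1-\al}.
\]
By Morrey's inequality $W^{2,p}\subset\Lambda^{1,\al}$, and the local $C^{1,\al}$ norms of an element of $W^{2,p}$ tend to zero at $\del M$. The volume form is comparable to $x^{-n-1}dx\,dy$, so $x\in L^p$.

\begin{proposition}[{\cite[Theorem C and Proposition D]{L}}]\label{pr:lee}
If $g$ is AH, then the maps
\[
L_g:W^{2,s}\to L^s\quad(1<s<\infty),\qquad
L_g:x^\mu\Lambda^{2,\al}\to x^\mu\Lambda^{0,\al}\quad(0<\mu<n)
\]
are Fredholm of index zero. The nullspace of each is the $L^2$ nullspace $\calK$.
\end{proposition}

The gluing uses the following property of the summands.

\begin{proposition}\label{pr:onto}
Let $g$ be PE and $q\in\del M$. There is a finite dimensional space $\calS$ of admissible tensors, all vanishing near $q$, such that
\[
\calS\oplus W^{2,p}\longrightarrow L^p,\qquad (u,v)\longmapsto E'_gu+\tfrac12L_gv
\]
has a bounded right inverse. If $g$ is nondegenerate, one may take $\calS=0$.
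\end{proposition}

For nondegenerate $g$ this is contained in Proposition~\ref{pr:lee}. The degenerate case is proved in \S 6.

\subsection{Behaviour at the boundary}

We next check that a solution found in $W^{2,p}$ has a $C^{2,\al}$ compactification. This concerns one fixed metric, and no uniformity is required.

\begin{lemma}\label{le:decay}
Let $g$ be AH, $1\le\mu<n$, and $T=L_g+\sum_{i\le2}a_i\nabla^i$, where the local $C^{0,\al}$ norms of the $a_i$ tend to zero at $\del M$. If $z\in W^{2,p}\cap C^{2,\al}_{\rm loc}$ and $Tz\in x^\mu\Lambda^{0,\al}$, then $z\in x^\mu\Lambda^{2,\al}$.
\end{lemma}
\begin{proof}
Cutting off the $a_i$ to a thin collar changes $Tz$ only on a compact set, so we may assume that they are small. Then $T$ is Fredholm of index zero both from $x^\mu\Lambda^{2,\al}$ to $x^\mu\Lambda^{0,\al}$ and from $W^{2,p}$ to $L^p$. The first kernel is contained in the second. The first cokernel maps onto the second, because $x^\mu\Lambda^{0,\al}$ is dense in $L^p$. As the indices agree, both of these maps are bijective. Hence $Tz=Tz'$ for some $z'\in x^\mu\Lambda^{2,\al}$, and $z-z'$ lies in this space too.
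\end{proof}

The indicial family of $L_g$ is defined by $L_g(x^{s-2}a)=x^{s-2}(I(s)a+O(x))$ for $a$ smooth on $M$. It is computed in \cite{GL}:
\begin{equation}\label{eq:ind}
I(s)=s(n-s)+c .
\end{equation}
Here $c=0$ on trace-free tangential tensors, $c=n+1$ on mixed tensors, and $c=2n$ on the span of $dx^2$ and $\olg$. In particular $I(s)$ is invertible for $0<s<n+1$, $s\ne n$.

\begin{lemma}\label{le:reg}
Let $g$ be AH, and let $v\in W^{2,p}$ be a smooth solution of $N_g(v)=0$. Then $x^2v$ is $C^{2,\al}$ on $M$ and vanishes on $\del M$.
\end{lemma}
\begin{proof}
Given $b_s\in C^{2-s,\al}(\del M)$, $s=1,2$, there is a tensor $v_0$, supported in an arbitrarily thin collar, with $x^2v_0=xb_1+x^2b_2+O(x^{2+\al})$ of class $C^{2,\al}$ on $M$ \cite[Corollary 3.3.2]{AC}. As in (\ref{eq:conf}), $x^2N_g(v_0)=F_0+xF_1+x^2F_2$, where $F_i\in C^{2-i,\al}$ is a smooth function of the $i$-jets of $\olg$ and $x^2v_0$, and $F_0=0$ on $\del M$. By Taylor's formula its components equal $xe_1+x^2e_2$ modulo $x^{2+\al}\Lambda^{0,\al}$. Since $b_s$ first appears at order $x^s$,
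\[
e_s=\tfrac12I(s)b_s+c_s,\qquad c_s\in C^{2-s,\al}(\del M),
\]
where $c_1$ depends only on $\olg$, and $c_2$ only on $\olg$ and $b_1$. Choose $b_1$ and then $b_2$ so that $e_1=e_2=0$. Then $N_g(v_0)\in x^{2+\al}\Lambda^{0,\al}$.

Put $z=v-v_0\in W^{2,p}$. Expanding as in (\ref{eq:struct}) gives $-2N_g(v_0)=2N_g(v_0+z)-2N_g(v_0)=Tz$. The operator $T$ is as in Lemma~\ref{le:decay}, because $v_0\to0$ in $C^{2,\al}$ and $z\to0$ in $C^{1,\al}$ at $\del M$. So $z\in x^{2+\al}\Lambda^{2,\al}$, which implies that $x^2z$ is $C^{2,\al}$ on $M$ and zero on $\del M$.
\end{proof}

\section{The approximate solution}

Choose coordinates $w_j=(x_j,y_j)$ centered at $q_j$, ranging over the closed unit half-ball in $\{x_j\geq0\}$. After a linear change of the form $y\mapsto Py+xb$, we have $x_j^2g_j=|dw_j|^2$ at $q_j$. Put $r_j=|w_j|$, and $r_j=1$ on the rest of $M_j$. If $g_0=x^{-2}|dw|^2$ is the hyperbolic metric, then
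\begin{equation}\label{eq:close}
g_j-g_0=O(r_j)\quad\mbox{in }C^{2,\al}\mbox{ on hyperbolic unit balls.}
\end{equation}

Let $M_\e\cong M_1\#_bM_2$ be the union of the sets $\{r_j>\e^2\}\subset M_j$, with the necks $\{\e^2<r_j<1\}$ identified by the inversion $w_2=\e^2w_1/|w_1|^2$. This inversion is an isometry of $g_0$. The relation $r_1r_2=\e^2$ extends both $r_j$ to $M_\e$. Let $0\le\chi\le1$ be a fixed smooth function of $r_1/\e$, equal to $1$ for $r_1\geq2\e$ and to $0$ for $r_1\le\e/2$. Define $\tg=\tg_\e$ by
\[
\tg^{-1}=\chi\,g_1^{-1}+(1-\chi)\,g_2^{-1}.
\]
The condition that $|d\log x|^2_g\to1$ at the boundary is independent of $x$ and is preserved by convex combinations of inverse metrics. So $\tg$ is AH, and no normal form for the $g_j$ is needed. In \S\S 3--5, $C$ denotes constants independent of $\e$.

\begin{lemma}\label{le:approx}
On $U_j=\{r_j\geq\e^{3/2}\}$ we have $\|\tg-g_j\|_{2,\al}\le C\e^{1/2}$. Moreover
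\[
\|E(\tg)\|_{L^p}+\|E(\tg)\|_{0,\al}\le C\e .
\]
\end{lemma}
\begin{proof}
At a point of $U_j$ where $\tg\neq g_j$, both $r_1$ and $r_2$ are at most $\e^{1/2}$. So the first claim follows from (\ref{eq:close}).

In the coordinates $w=(x,y)=w_1/\e$, the tensor $E(\tg)$ is supported in the fixed half-annulus $\calA=\{1/2\le|w|\le2\}$. There $x^2g_1-|dw|^2$ is $O(\e)$ in the Euclidean $C^{2,\al}$ norm. The same holds for $g_2$, because $w_2/\e=w/|w|^2$ is a fixed diffeomorphism of $\calA$ preserving $g_0$. It therefore holds for $\tg$. By (\ref{eq:conf}), $x^2E(\tg)$ is $O(\e)$ in $C^{0,\al}(\calA)$. Since the first term of (\ref{eq:conf}) vanishes at $x=0$, we also get $|E(\tg)|_{\tg}\le C\e x$. Finally $\int_\calA x^{p-n-1}dx\,dy<\infty$.
\end{proof}

Because $x_j\le r_j$, the first two covariant derivatives of $\log r_j$ are uniformly bounded on the neck. In particular, for small $\e$ every unit ball of $(M_\e,\tg)$ lies in $U_1$ or in $U_2$. The local Morrey and Schauder estimates on $M_\e$ thus hold with constants independent of $\e$.

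\section{Linear estimates}

Let $\calS_j$ and $G_j:L^p(M_j)\to\calS_j\oplus W^{2,p}(M_j)$ be the space and the right inverse given by Proposition~\ref{pr:onto} for $(g_j,q_j)$. Fix norms on the $\calS_j$, and take $\e$ so small that their elements are supported in $\{r_j>2\e\}$, where $\tg=g_j$. Put $\calX=\calS_1\oplus\calS_2\oplus W^{2,p}(M_\e)$ and define $D:\calX\to L^p(M_\e)$ by
\[
D(u_1,u_2,v)=E'_{g_1}u_1+E'_{g_2}u_2+\tfrac12L_{\tg}v .
\]

\begin{proposition}\label{pr:inv}
For small $\e$, the map $D$ has a right inverse $G$ with $\|G\|\le C$.
\end{proposition}
\begin{proof}
Fix a smooth function $\beta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[3/2,\infty)$, and let $\beta_j=\beta(\log r_j/\log\e)$. This function equals $1$ where $r_j\geq\e$, is supported in $U_j$, and satisfies
\[
|\nabla\beta_j|+|\nabla^2\beta_j|\le C/|\log\e| .
\]
Given $f\in L^p(M_\e)$, let $f_j$ be its restriction to $\{r_j>\e\}$, extended by zero to $M_j$. Write $G_jf_j=(u_j,v_j)$ and set
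\[
\tilde Gf=(u_1,\,u_2,\,\beta_1v_1+\beta_2v_2).
\]
By Lemma~\ref{le:approx}, the norms defined by $\tg$ and $g_j$ are uniformly equivalent on $U_j$, so $\|\tilde G\|\le C$. Multiplying $E'_{g_j}u_j+\frac12L_{g_j}v_j=f_j$ by $\beta_j$ changes neither $E'_{g_j}u_j$ nor $f_j$. Hence
\[
D\tilde Gf-f=\tfrac12\sum_{j=1}^2\Big((L_{\tg}-L_{g_j})(\beta_jv_j)+[L_{g_j},\beta_j]v_j\Big).
\]
The $L^p$ norm of the right side is at most $C(\e^{1/2}+|\log\e|^{-1})\|f\|_{L^p}$. Thus $\|D\tilde G-\mathrm{Id}\|\le1/2$ for small $\e$, and we take $G=\tilde G(D\tilde G)^{-1}$.
\end{proof}

\section{Proof of Theorem 1}

For $(u_1,u_2,v)\in\calX$, put $u=u_1+u_2$ and $\calF(u_1,u_2,v)=N_{\tg+u}(v)$. The tensors $E(\tg)$, $u_1$ and $u_2$ have disjoint supports, so (\ref{eq:struct}) gives
\begin{equation}\label{eq:F}
\calF=E(\tg)+E(g_1+u_1)+E(g_2+u_2)+\sum_{i=0}^2A_i\,\nabla^iv .
\end{equation}
The maps $u_j\mapsto E(g_j+u_j)\in L^p$ are smooth by \S 2.1 and do not depend on $\e$. The arguments of the $A_i$ are linear in $(u_1,u_2,v)$ and bounded pointwise by $C\|(u_1,u_2,v)\|_\calX$. Therefore $\calF$ maps a ball of fixed radius in $\calX$ smoothly to $L^p$, with second derivative bounded by $C$. Its value at the origin is $E(\tg)$, and its derivative there is $D$.

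The map $f\mapsto f-\calF(Gf)$ sends $0$ to $-E(\tg)$, and its derivative at $f$ has norm at most $C\|f\|_{L^p}$. By Lemma~\ref{le:approx}, for small $\e$ it is a contraction of the closed ball of radius $2\|E(\tg)\|_{L^p}$ in $L^p$. Its fixed point $f$ gives a zero $(u_1,u_2,v)=Gf$ of $\calF$ of norm at most $C\e$. Set
\[
g_\e=\tg+u+v .
\]

Now read $\calF=0$, in the form (\ref{eq:F}), as a linear system for $v$. Its coefficients are bounded in $\Lambda^{0,\al}$, its principal part is close to $\frac12\nabla^*\nabla$, and its inhomogeneous term is $O(\e)$ in $\Lambda^{0,\al}$. Interior Schauder estimates show that $\|v\|_{2,\al}\le C\e$ and that $v$ is smooth.

Let $\omega=B^{\tg+u}v$. Then $E(g_\e)=-(\delta^{g_\e})^*\omega=O(\e)$, so $g_\e$ has negative Ricci curvature. By (\ref{eq:bianchi}), $\nabla^*\nabla\omega=\Ric(\omega)$ for the metric $g_\e$, and so $|\omega|^2$ is subharmonic. It tends to zero at the boundary because $v\in W^{2,p}$. Hence $\omega=0$ and $E(g_\e)=0$.

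Lemma~\ref{le:reg}, applied to the AH metric $\tg+u$, shows that $g_\e$ is PE and that $x^2v=0$ on the boundary. On $\{r_j>2\e\}$ we have $g_\e-g_j=u_j+v$, and $u_j=0$ if $g_j$ is nondegenerate. Both assertions of the theorem follow. \hfill$\Box$

\medskip

If one uses coordinates with $x_j^2g_j=|dw_j|^2+O(r_j^2)$, as in \cite{MP1}, then the error in Lemma~\ref{le:approx} is $O(\e^2)$, and the same proof gives the theorem with $\e^2$ in place of $\e$.

\section{Degenerate metrics}

It remains to prove Proposition~\ref{pr:onto} for a PE metric $g$ with smooth conformal infinity. We quote two results, both of which concern only a collar of $\del M$.

\begin{itemize}
\item \cite[Theorem A]{CDLS}. After a $C^1$ change of collar, which is the identity on $\del M$ and smooth in the interior, $g=x^{-2}(dx^2+h)$ near $\del M$. Here $h$ is a family of metrics on $\del M$ which is a smooth function of $(x,x^n\log x,y)$.
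\item \cite[Th\'eor\`eme 2]{B2}. In this collar, if $E'_gk=0$, $k(\del_x,\cdot)=0$ and $|k|_g=o(x^n)$, then $k=0$ near $\del M$.
\end{itemize}

We use this collar for the smooth structure of $M$ at its boundary. This affects neither the interior metric nor the conformal infinity.

\subsection{The leading coefficient}

\begin{lemma}\label{le:exp}
Every $\kappa\in\calK$ is trace-free and divergence-free, and
\begin{equation}\label{eq:exp}
x^2\kappa=x^n\kappa_0+O(x^{n+1/2}),
\end{equation}
where $\kappa_0$ is a smooth trace-free tensor on $\del M$. The error estimate is stable under $x\del_x$ and $\del_y$. If $\gamma$ is a smooth symmetric $2$-tensor on $\del M$ and $u=x^{-2}\gamma$ near $\del M$, then
\begin{equation}\label{eq:green}
\int_M\langle E'_gu,\kappa\rangle=-\frac n2\int_{\del M}\langle\gamma,\kappa_0\rangle .
\end{equation}
\end{lemma}
\begin{proof}
By Proposition~\ref{pr:lee} and interior estimates, $\kappa$ and all its covariant derivatives are $O(x^\mu)$, where $\mu=n-\frac12$. Applying the trace and $B^g$ to $L_g\kappa=0$ gives $(\nabla^*\nabla+2n)\tr\,\kappa=0$ and $(\nabla^*\nabla+n)B^g\kappa=0$. By the maximum principle, $\tr\,\kappa=0$ and $\delta\kappa=0$.

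We claim that the same decay holds for every iterated Lie derivative $z$ of $\kappa$ along smooth vector fields tangent to $\del M$. Assume this for fewer derivatives. These fields are $O(x^{-1})$ with respect to $g$, so $z$ and its covariant derivatives are $O(x^{\mu-1})$, and $z\in W^{2,p}$. The commutators of $L_g$ with these Lie derivatives are polynomials in $x\del_x$ and $x\del_y$, whose coefficients stay bounded under $x\del_x$ and $\del_y$. So $L_gz$ and its covariant derivatives are $O(x^\mu)$. Lemma~\ref{le:decay} and interior estimates prove the claim.

Each occurrence of $x\del_y$ in $L_g\kappa$ now gains a factor $x$, so
\[
I(x\del_x)(x^2\kappa)=O(x^{n+1/2}).
\]
Integrating this ordinary differential equation, with $I$ given by (\ref{eq:ind}), yields (\ref{eq:exp}).

Finally, integrate $2E'_gu=L_gu-2\delta^*B^gu$ against $\kappa$ over $\{x\geq t\}$. With $\nu=-x\del_x$, the result is
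\[
\int_{x=t}\Big(\langle u,\nabla_\nu\kappa\rangle-\langle\nabla_\nu u,\kappa\rangle-2\kappa(B^gu,\nu)\Big).
\]
Here $\nabla_\nu u=O(x)$ and $B^gu$ is bounded, while $\kappa(\cdot,\nu)$ and $\nabla_\nu\kappa+n\kappa$ are $o(x^n)$. Letting $t\to0$ gives (\ref{eq:green}).
\end{proof}

\begin{proposition}\label{pr:weak}
If $\kappa\in\calK$ and $\kappa_0=0$, then $\kappa=0$. That is, $g$ is weakly nondegenerate.
\end{proposition}

This implies Proposition~\ref{pr:onto}. Indeed, by Proposition~\ref{pr:lee}, $\calK$ lies in the dual of $L^p$ and $L_g(W^{2,p})$ has codimension $\dim\calK$. So this range is exactly the annihilator of $\calK$. The tensors $u$ in (\ref{eq:green}) are admissible, and they can be taken to vanish near $q$ when $\gamma$ does. By Proposition~\ref{pr:weak}, no nonzero $\kappa\in\calK$ annihilates $E'_gu$ for all such $u$. Hence finitely many of these $E'_gu$ span a complement to $L_g(W^{2,p})$. The resulting surjection is Fredholm, so it has a bounded right inverse.

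\subsection{Killing fields}

Unique continuation will show that if $\kappa_0=0$, then $\kappa=\calL_\xi g$ on a collar $U=\{0<x<x_0\}$. When $\pi_1(M,\del M)=0$, the field $\xi$ extends by analyticity, as in \cite{A}. In general its continuations differ by Killing fields on a covering space, and we must exclude these. The next lemma does so; it is a Riemannian relative of topological censorship \cite{GSWW}. The components of the preimage of $U$ in a covering space will be called \emph{sheets}.

\begin{lemma}\label{le:killing}
Suppose that $g$ does not have constant curvature. Let $\hat M$ be a connected regular cover of the interior of $M$ with at least two sheets, whose deck group $\Gamma$ permutes the sheets faithfully. Then $\hat M$ has no nonzero Killing field.
\end{lemma}

Several ingredients of the proof are familiar from other settings: the compactness argument in Step 1 (cf.\ \cite{FW}), the Bochner inequality for the volume of torus orbits (cf.\ \cite{R}), and the use of harmonic functions to count ends (cf.\ \cite{LW}).

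\medskip

\begin{proof}
Let $\calI$ be the isometry group of the complete manifold $\hat M$, and suppose that its identity component $\calI_0$ is nontrivial.

\emph{Step 1: $\calI_0$ is compact.} The norm of the Weyl tensor is not identically zero and tends to zero at $\del M$. The set $Z\subset\hat M$ where it is maximal is therefore nonempty and $\calI$-invariant, and $\Gamma\backslash Z$ is compact. The function $\rho=\mathrm{dist}(\cdot,Z)$ is $\calI$-invariant, and $\rho+\log x$ is bounded. So isometries change $x$ by at most a fixed factor. When $x$ is small at a point, its $\calI_0$-orbit is thus contained in a single sheet. By faithfulness, $\Gamma\cap\calI_0$ is trivial. Since $\calI$ acts properly on $Z$, the manifold $\Gamma\backslash\calI$ is compact, and one of its components is $(\Gamma\cap\calI_0)\backslash\calI_0=\calI_0$.

\emph{Step 2: the size of the orbits.} Let $\TT\subset\calI_0$ be a maximal torus, let $X_1,\dots,X_k$ be a basis of its Killing fields, and put
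\[
V=|X_1\wedge\dots\wedge X_k|^{1/k}.
\]
The action of $\TT$ is effective, so $V>0$ on a dense open set. The normalizer $\calN$ of $\TT$ in $\calI$ preserves $V$, because automorphisms of a torus have determinant $\pm1$. Maximal tori are conjugate, so $\calI=\calN\calI_0$. Hence $\calN$ acts cocompactly on each set $\{\rho\le R\}$.

After applying an element of $\calN$, any point is the end of a geodesic which starts in a fixed compact subset of $Z$ and has $\rho$ as its arclength. Along it the $X_a$ are Jacobi fields, and the curvature is $-1+O(e^{-\rho})$. Thus $|X_a|+|X_a'|$ has logarithmic derivative at most $1+Ce^{-\rho}$, and we obtain $V\le Ce^\rho$.

\emph{Step 3: a harmonic function.} We have $\Delta x^2=(4-2n+O(x))x^2$. So, after decreasing $x_0$, the function $b=\min(1,x^2/x_0^2)$ is superharmonic. Let $1_\Omega$ be the indicator function of one sheet. Perron's method gives a harmonic function $\phi$ lying between the subharmonic function $(1-b)1_\Omega$ and the superharmonic function $(1-b)1_\Omega+b$. Average it over $\TT$. By Step 1 we still have $|\phi-1_\Omega|\le Cx^2$. So $\phi$ is not constant, as there is a second sheet, and interior estimates give $|d\phi|\le Cx^2$. Therefore
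\begin{equation}\label{eq:Vd}
0\not\equiv V|d\phi|\le Ce^{-\rho}.
\end{equation}

A maximizing sequence $z_i$ for $V|d\phi|$ has $\rho$ bounded. Passing to a subsequence, choose $\sigma_i\in\calN$ so that $\sigma_i^{-1}z_i$ converges, and replace $\phi$ by a subsequential limit of the bounded harmonic functions $\phi\circ\sigma_i$. The new $\phi$ is harmonic and $\TT$-invariant, it satisfies (\ref{eq:Vd}), and $V|d\phi|$ now attains its supremum.

\emph{Step 4: the maximum principle.} Where $V|d\phi|>0$, put $f=\log V$ and $\ell=\log|d\phi|$. At a given point we may take the $X_a$ orthonormal, since a change of basis adds a constant to $f$. Let $m_{ab}=\langle X_a,X_b\rangle$, so that $2kf=\log\det m$.

The $X_a$ are commuting Killing fields, so $\nabla m_{ab}=-2\nabla_{X_b}X_a$. This vector is orthogonal to the orbit, because $m_{ab}$ is $\TT$-invariant. As $\nabla X_a$ is skew, it follows that $|\nabla X_a|^2\geq2\sum_b|\nabla_{X_b}X_a|^2$. Using $\frac12\Delta|X_a|^2=|\nabla X_a|^2+n|X_a|^2$, we find
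\[
k\nabla f=-\sum_a\nabla_{X_a}X_a,\qquad
k\Delta f=\sum_a\big(|\nabla X_a|^2+n\big)-2\sum_{a,b}|\nabla_{X_b}X_a|^2\geq kn .
\]

Next let $e=\nabla\phi/|d\phi|$ and $H=\nabla^2\phi/|d\phi|$, so that $d\ell=H(e,\cdot)$. Since $X_a\phi=0$, the vector $e$ is orthogonal to the $X_a$, and
\[
\sum_aH(X_a,X_a)=-\sum_a\langle\nabla_{X_a}X_a,e\rangle=k\,e(f).
\]
Keep only the row and column of $e$ in $H$, together with these $k$ diagonal entries. This gives $|H|^2\geq2|d\ell|^2-e(\ell)^2+e(f)^2$. Bochner's formula for $\phi$ reads $\Delta\ell=|H|^2-2|d\ell|^2-n$. Adding $\Delta f\geq n$, we arrive at
\[
\Delta(f+\ell)\ \geq\ e(f)^2-e(\ell)^2\ =\ e(f-\ell)\cdot e(f+\ell).
\]
By the strong maximum principle, the nonempty closed set on which $V|d\phi|$ is maximal is also open. So $V|d\phi|$ is a positive constant, which contradicts (\ref{eq:Vd}).
\end{proof}

\subsection{Proof of Proposition \ref{pr:weak}}

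If $g$ has constant curvature, we use Koiso's classical argument. The equation for $\kappa$ is $\nabla^*\nabla\kappa=2\kappa$. Since $\tr\,\kappa=0$ and $\delta\kappa=0$, integration by parts gives
\[
0\le\tfrac12\int|\nabla_i\kappa_{jl}-\nabla_j\kappa_{il}|^2=\int\big(|\nabla\kappa|^2-(n+1)|\kappa|^2\big)=(1-n)\int|\kappa|^2 ,
\]
so $\kappa=0$. Assume from now on that the curvature is not constant.

Write $\overline\kappa=x^2\kappa$, with the index $0$ referring to $x$. For $\xi=a\,x\del_x+Y^i\del_{y_i}$, the condition $(\kappa-\calL_\xi g)(\del_x,\cdot)=0$ reads
\[
2x\del_xa=\overline\kappa_{00},\qquad h_{ij}\,\del_xY^j=\overline\kappa_{0i}-x\del_{y_i}a .
\]
Integrate these equations from $x=0$. By (\ref{eq:exp}) with $\kappa_0=0$, the norms $|\kappa|_g$, $|\xi|_g$ and $|\calL_\xi g|_g$ are all $O(x^{n+1/2})$. Both $\kappa$ and $\calL_\xi g$ are annihilated by $E'_g$. Biquard's theorem now gives $\kappa=\calL_\xi g$ on a collar $U$.

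We continue $\xi$ by Nomizu's method \cite{N}. In harmonic coordinates $g$ and $\kappa$ are real analytic, since they solve analytic elliptic systems. For a constant $t$, the equation $\calL_\xi g=t\kappa$ prescribes the symmetric part of $\nabla\xi$, and it determines $\nabla^2\xi$ linearly from $\xi$ and $t$. Its solutions therefore correspond to the parallel sections $(\xi,d\xi^\flat,t)$ of an analytic linear connection on $TM\oplus\bigwedge^2T^*M\oplus\mathbb R$. On a simply connected manifold, local parallel sections of such a connection extend uniquely to global ones.

So, for each sheet $\Omega$ of the universal cover, the lift of $\xi$ to $\Omega$ extends to a global solution $\xi_\Omega$ of $\calL_{\xi_\Omega}g=\kappa$. By uniqueness, $\sigma_*\xi_\Omega=\xi_{\sigma\Omega}$ for every deck transformation $\sigma$. Let $\hat M$ be the quotient of the universal cover by the normal subgroup of deck transformations which preserve every sheet. The fields $\xi_\Omega$ descend to $\hat M$, and the deck group of $\hat M$ permutes its sheets faithfully. The differences $\xi_\Omega-\xi_{\Omega'}$ are Killing fields, so they vanish by Lemma~\ref{le:killing}.

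Thus the $\xi_\Omega$ all coincide, and they descend to an extension of $\xi$ to the interior of $M$ with $\calL_\xi g=\kappa$. By (\ref{eq:bianchi}), $(\nabla^*\nabla+n)\xi^\flat=B^g\kappa=0$. Since $|\xi|_g\to0$ at $\del M$, the maximum principle gives $\xi=0$, and so $\kappa=0$. \hfill$\Box$

\section{Rough conformal infinities?}

The argument of \S\S 3--5 applies to any $C^{2,\al}$ summands for which Proposition~\ref{pr:onto} holds. Smoothness of the conformal infinity was needed only to obtain the expansion (\ref{eq:exp}) and to apply unique continuation. We have not proved Proposition~\ref{pr:onto} for a degenerate metric whose conformal infinity is merely $C^{2,\al}$, a case which the expansions in \cite{MP1} do not reach either. The main missing ingredient is unique continuation from infinity at that regularity, a question raised in \cite{B2}.

\begin{thebibliography}{MWYZ}

\bibitem[A]{A} M. Anderson, \emph{On the structure of conformally compact Einstein metrics}, Calc. Var. Partial Differential Equations 39 (2010); arXiv:math/0402198.

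\bibitem[AC]{AC} L. Andersson and P. Chru\'sciel, \emph{Solutions of the constraint equations in general relativity satisfying ``hyperboloidal boundary conditions''}, Dissertationes Math. 355 (1996).

\bibitem[B1]{B1} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).

\bibitem[B2]{B2} O. Biquard, \emph{Continuation unique \`a partir de l'infini conforme pour les m\'etriques d'Einstein}, Math. Res. Lett. 15 (2008); arXiv:0708.4346.

\bibitem[CDLS]{CDLS} P. Chru\'sciel, E. Delay, J. M. Lee and D. Skinner, \emph{Boundary regularity of conformally compact Einstein metrics}, J. Differential Geom. 69 (2005); arXiv:math/0401386.

\bibitem[DK]{DK} S. Donaldson and P. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem[FW]{FW} B. Farb and S. Weinberger, \emph{Isometries, rigidity and universal covers}, Ann. of Math. 168 (2008).

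\bibitem[FG]{FG} C. Fefferman and C. R. Graham, \emph{Conformal invariants}, Ast\'erisque, hors s\'erie (1985).

\bibitem[GSWW]{GSWW} G. Galloway, K. Schleich, D. Witt and E. Woolgar, \emph{Topological censorship and higher genus black holes}, Phys. Rev. D 60 (1999); arXiv:gr-qc/9902061.

\bibitem[GL]{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991).

\bibitem[L]{L} J. M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. 183 (2006); arXiv:math/0105046.

\bibitem[LW]{LW} N. C. Leung and T. Wan, \emph{Harmonic maps and the topology of conformally compact Einstein manifolds}, Math. Res. Lett. 8 (2001); arXiv:math/0112023.

\bibitem[Li]{Li} G. Li, \emph{Unbounded second Betti numbers of conformally compact Einstein manifolds with uniformly positive Yamabe constants at conformal infinity}, arXiv:2612.24855.

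\bibitem[MWYZ]{MWYZ} L. Mazurowski, T. Wang, X. Yao and X. Zhou, \emph{A Poincar\'e-Einstein Liouville theorem and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

\bibitem[MP1]{MP1} R. Mazzeo and F. Pacard, \emph{Maskit combinations of Poincar\'e-Einstein metrics}, arXiv:math/0211099 (2002).

\bibitem[MP2]{MP2} R. Mazzeo and F. Pacard, \emph{Maskit combinations of Poincar\'e-Einstein metrics}, Adv. Math. 204 (2006).

\bibitem[N]{N} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960).

\bibitem[R]{R} X. Rong, \emph{A Bochner theorem and applications}, Duke Math. J. 91 (1998).

\end{thebibliography}

\end{document}
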